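\documentclass[11pt]{article}

\usepackage[utf8]{inputenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{hyp}[theorem]{Assumption}
\newtheorem{example}[theorem]{Example}
\newtheorem{claim}{Property}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pp}{\mathbb{P}}
\newcommand{\X}{\mathbf{X}}
\newcommand{\Cl}{\mathscr{C}}
\newcommand{\Eu}{\mathcal{E}}
\newcommand{\Rem}{\mathcal{R}}
\newcommand{\F}{\mathcal{F}}

\begin{document}

\title{Well-posedness in law for rough differential equations\\ with path-dependent coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}
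\maketitle

\begin{abstract}
We prove weak existence and uniqueness in law for elliptic rough differential equations with non-anticipative coefficients, driven by a fractional Brownian motion. For every number of vertical derivatives, we find the critical H\"older exponent of the dependence on the past. If the Hurst index is not $1/2$, a strong solution need not exist, even when all vertical derivatives are Lipschitz. For a deterministic driver, an arbitrarily small Brownian perturbation gives well-posedness in law.
\end{abstract}

\tableofcontents

\section{Introduction}

Rough path theory \cite{Lyons} gives a pathwise meaning to the equation $dY(t)=V(Y(t))\,dX(t)$ when the signal $X$ is too irregular for Stieltjes integration. For a smooth bounded vector field $V$ with bounded derivatives, it produces exactly one solution. In this way it defines stochastic equations driven by processes outside It\^o calculus, such as fractional Brownian motion \cite{CQ,FV}.

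Less is known about the equation
\begin{equation}\label{eq:rde}
dY(t)=b(t,Y_t)\,dt+\sigma(t,Y_t)\,d\X(t),\qquad Y(0)=y_0\in\R^k,
\end{equation}
whose coefficients depend on the stopped path $Y_t=Y(t\wedge\cdot)$. Ananova \cite{An} studied it with regularity measured by Dupire's horizontal and vertical derivatives $\mathcal D$ and $\nabla$ \cite{Dupire}. She obtained solutions for $p$-rough paths with $2\le p<1+\sqrt2$, when $b,\sigma,\nabla\sigma,\nabla^2\sigma,\mathcal D\sigma$ and $\mathcal D\nabla\sigma$ are Lipschitz. Gao and Li \cite{GL} extended this to $2\le p<3$. Both theorems rest on Schauder's fixed point theorem, and neither says whether the equation determines its solution. Uniqueness is known under conditions of a different kind: for delay equations \cite{NNT}, for coefficients that are Lipschitz on spaces of controlled paths \cite{KNP}, and for certain Volterra memories \cite{AC26}.

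We show that a nondegenerate fractional noise determines the law of the solution, but in general not the solution itself. Let $\X$ be the canonical lift of a fractional Brownian motion with Hurst index $H>1/4$. Suppose that $\sigma$ is bounded and uniformly elliptic, and that $\sigma,\dots,\nabla^n\sigma$ are $\theta$-H\"older in the supremum norm, in the sense of Definition \ref{def:class}. Put
\begin{equation}\label{eq:crit}
\kappa=\frac{(1-H)^{n+1}}{H},\qquad
\theta_*=\max\Big\{\frac1{2H+1},\ \kappa+\frac{(2H-1)_+}{2H+1}\Big\}.
\end{equation}
The results are as follows.
\begin{enumerate}
\item If $\theta>\theta_*$, then \eqref{eq:rde} has a weak solution, its law is unique, and the Euler scheme converges to it in law (Theorem \ref{thm:main}). For scalar equations this holds for every $H\in(0,1)$.
\item If $H\ne1/2$ and $\theta<\theta_*$, there is such a $\sigma$ for which existence or uniqueness in law fails (Theorem \ref{thm:sharp}).
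\item If $H\neq1/2$, there is an elliptic $\sigma$ which satisfies the assumptions of \cite{An}, has Lipschitz vertical derivatives of all orders, and admits no strong solution. Without ellipticity, uniqueness in law can fail at the same regularity (Theorem \ref{thm:nostrong}).
\item Take any deterministic $\alpha$-H\"older rough path with $\alpha>1/3$, and bounded coefficients as in \cite{An}, possibly degenerate. Adding any positive multiple of a Brownian motion makes the equation well posed in law (Theorem \ref{thm:noise}).
\end{enumerate}
The coefficients of \cite{An,GL} have $n=2$ and $\theta=1$, so they are covered when $(1-H)^3<H$, that is, for $H>0.3176\ldots$ Four Lipschitz vertical derivatives suffice for every $H>1/4$. For $H>1/2$ no derivative is needed: with $n=0$ the critical exponent is $1/(H(2H+1))$. Horizontal derivatives are never required. We do not decide the borderline case $\theta=\theta_*$.

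The uniqueness proof follows the generalized coupling method of Kulik and Scheutzow \cite{KS}, who obtained the condition $\theta>1/2$ for It\^o equations with delay. Hamaguchi and Taguchi \cite{HT} applied this method to Euler schemes, and Butkovsky and Mytnik \cite{BM} to additive fractional noise. For fractional equations with path-dependent drift see also \cite{SYZ}, and for pathwise uniqueness with elliptic coefficients without memory see \cite{MM}. We perturb the noise by a feedback control that makes the Euler scheme follow a given solution. It\^o's formula is not available, so the tracking estimate is pathwise. It is built on Davie's formulation of rough equations \cite{Davie}.

The equation without a strong solution uses the idea of Tsirelson's example \cite{Ts}; see \cite{HR} for recent examples with irregular drift and additive noise. Our coefficient is smooth and there is no drift. The new ingredient is Proposition \ref{prop:steer}: a functional with small vertical derivatives can use the correlations of the noise to produce a large drift.

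\paragraph{Outline} Section \ref{sec:rough} fixes the class of random rough paths and estimates the effect of a shift. Section \ref{sec:func} contains the expansions of functionals that we need. Well-posedness is proved in Section \ref{sec:main}, and the counterexamples are constructed in Section \ref{sec:opt}. The Appendix contains the proof of Proposition \ref{prop:steer}.

\section{Rough paths and fractional noise}\label{sec:rough}

We work on the time interval $[0,1]$. The value of a path is $x(t)$, the stopped path is $x_t$, and $x_{t,s}=x(s)-x(t)$ for $t\le s$. For $\beta\le1$, $\|h\|_{\beta,[t,s]}$ is the H\"older seminorm on $[t,s]$ and $\|h\|_\beta=\|h\|_{\beta,[0,1]}$. For $1<\beta\le2$ we set $\|h\|_\beta=\|\dot h\|_\infty+\|\dot h\|_{\beta-1}$. Throughout, $\phi$ is a fixed smooth nondecreasing function, equal to $0$ on $(-\infty,1/3]$ and to $1$ on $[2/3,\infty)$.

\begin{definition}[Rough paths]
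Let $\alpha\in(0,1)$ and $N\ge1$. An $\alpha$-H\"older rough path of order $N$ over $\R^d$ is a family $\X_{t,s}=(X^w_{t,s})_{|w|\le N}$, indexed by words $w$ in the letters $1,\dots,d$, such that $X^\emptyset=1$, $\X_{t,s}=\X_{t,u}\otimes\X_{u,s}$ and
\[
\|\X\|:=\max_{1\le|w|\le N}\ \sup_{t<s}\frac{|X^w_{t,s}|}{(s-t)^{|w|\alpha}}<\infty .
\]
If $N\ge3$ we also require $\X$ to be weakly geometric. We call $\X$ \emph{scalar} if $d=1$ and $X^w_{t,s}=(X^1_{t,s})^{|w|}/|w|!$.
\end{definition}

We use the sewing lemma in its discrete form, which is Young's argument of removing points one at a time (see \cite{Lyons,Davie}).

\begin{lemma}\label{lem:sew}
Let $\pi\subset[0,1]$ be finite and $\mu>1$. Suppose that $|\Xi_{t,s}-\Xi_{t,u}-\Xi_{u,s}|\le A(s-t)^\mu$ for all $t<u<s$ in $\pi$. Then $|\Xi_{t,s}-\sum\Xi_{u,v}|\le c_\mu A(s-t)^\mu$ for $t<s$ in $\pi$, where the sum is over consecutive points $u<v$ of $\pi\cap[t,s]$.
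\end{lemma}

For smooth $h$, the translated rough path $\tilde\X=T_h\X$ (see \cite[Chapter 9]{FV}) is given, level by level, by
\begin{equation}\label{eq:transl}
\tilde\X_{t,s}=\X_{t,s}+\int_t^s\tilde\X_{t,u}\otimes\dot h(u)\otimes\X_{u,s}\,du .
\end{equation}

\begin{lemma}\label{lem:shift}
Let $\alpha\le\beta\le1$, and assume that $\alpha+\beta>1$ or that $\X$ is scalar. If $\|\X\|\le R$ and $h$ is smooth with $\|h\|_\beta\le1$, then $\|\tilde\X\|\le C_R$ and
\[
|\tilde X^w_{t,s}-X^w_{t,s}|\le C_R\|h\|_{\beta,[t,s]}(s-t)^{\alpha+\beta}\qquad(|w|\ge2).
\]
\end{lemma}

\begin{proof}
Let $\Delta=\tilde\X-\X$. Both claims follow from the bound $|\Delta^w_{t,s}|\le C\|h\|_{\beta,[t,s]}(s-t)^{\beta+(|w|-1)\alpha}$. It is clear for $|w|=1$, and in the scalar case it follows from the binomial formula. Otherwise we use induction on $|w|$. The defect $\Delta^w_{t,s}-\Delta^w_{t,u}-\Delta^w_{u,s}$ is a sum of products of lower levels, each containing a factor $\Delta$. It therefore obeys the desired bound, whose exponent exceeds $1$. By \eqref{eq:transl}, $\Delta^w_{u,v}=O((v-u)^{1+\alpha})$. Apply Lemma \ref{lem:sew} along partitions with vanishing mesh.
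\end{proof}

A fractional Brownian motion (fBm) with Hurst index $H$ has a Volterra representation $B(t)=\int_0^tK_H(t,s)\,dW(s)$, where the Brownian motion $W$ generates the same filtration as $B$ \cite{DU,NO}. We call $B$ an $(\F_t)$-fBm if $W$ is an $(\F_t)$-Brownian motion. All filtrations are completed. Given $\F_t$, each coordinate of $B_{t,s}$ is then Gaussian with variance at least $c(s-t)^{2H}$.

\begin{lemma}\label{lem:girs}
Let $H+1/2<\beta\le2$ and let $B$ be an $(\F_t)$-fBm. Let $h$ be an adapted process with smooth paths that vanish near $0$ and satisfy $\|h\|_\beta\le\varepsilon\le1$. Then the laws of $B+h$ and $B$ are at total variation distance at most $C\varepsilon$.
\end{lemma}

\begin{proof}
The integral operator $K_H$ is an isomorphism from $L^2$ onto the space $I_{0+}^{H+1/2}(L^2)$ of fractional integrals, and its inverse is non-anticipative \cite{DU,NO}. By Marchaud's formula, the fractional derivative of $h$ of order $H+1/2$ is bounded by $C\varepsilon$. So $h=K_Hv$ with $v$ adapted and $\|v\|_{L^2}\le C\varepsilon$. By Girsanov's theorem, $B+h$ is an fBm under the measure with density $Z=\exp(-\int v\,dW-\frac12\int|v|^2dt)$. Finally $\E(Z-1)^2\le e^{C^2\varepsilon^2}-1$.
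\end{proof}

The next assumption describes our drivers. We identify $\R^{d_0}$ with the first $d_0$ coordinates of $\R^d$.

\begin{hyp}[Driver]\label{ass:noise}
$B$ is a $d_0$-dimensional fBm with $H>\alpha$, and $\X=\X(B)$ is adapted to $B$. Here $\omega\mapsto\X(\omega)$ is a measurable map into the $\alpha$-H\"older rough paths of order $N$ over $\R^d$, defined on a Borel set $\Omega_0$ with $\Pp(B\in\Omega_0)=1$. For $\omega\in\Omega_0$ and smooth $h$ with $h(0)=0$, we have $\omega+h\in\Omega_0$ and $\X(\omega+h)=T_h\X(\omega)$.
\end{hyp}

\begin{example}\label{ex:noise}
\emph{(a) The canonical lift.} Let $d=d_0$ and $\alpha<H$, and let $H>1/4$ or $d=1$. The signatures of the dyadic piecewise linear approximations of $B$ almost surely converge uniformly to an $\alpha$-H\"older rough path, of any order \cite{CQ,FV}. Let $\Omega_0$ be the set where this happens. The shift property follows by passing to the limit in \eqref{eq:transl}.

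\emph{(b) A deterministic rough path and a Brownian motion.} Let $H=1/2$ and $1/3<\alpha<1/2$, and let $\mathbf Z$ be an $\alpha$-H\"older rough path of order $2$. The joint lift of $B$ and $\mathbf Z$ consists of $\mathbf Z$, the Stratonovich lift of $B$, the Wiener integral $\int Z\,dB$, and $\int B\,dZ$ defined by parts \cite{DOR}. The Wiener integral is an almost sure uniform limit of dyadic Riemann sums, which gives the shift property.
\end{example}

\section{Non-anticipative functionals along irregular paths}\label{sec:func}

\subsection{Classes of functionals}

A measurable functional $F(t,x)$ of a time and a c\`adl\`ag path is \emph{non-anticipative} if $F(t,x)=F(t,x_t)$. Its vertical derivative $\nabla F(t,x)$ is the derivative at $0$ of $e\mapsto F(t,x_t+e\mathbf 1_{[t,1]})$. \emph{Horizontal} regularity means regularity of $s\mapsto F(s,x_t)$ for $s\ge t$. The usual distance between stopped paths is $d_\infty((t,x),(s,y))=|s-t|+\|x_t-y_s\|_\infty$.

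\begin{definition}\label{def:class}
Let $n\ge0$ and $0<\theta\le1$. We write $F\in\Cl^{n,\theta}_\alpha$ if $F$ is non-anticipative, the derivatives $\nabla^jF$, $0\le j\le n$, exist and are bounded, and for all $x,y$ and $t\le s$
\begin{align*}
|\nabla^jF(t,x)-\nabla^jF(t,y)|&\le C\|x_t-y_t\|_\infty^\theta&&(0\le j\le n),\\
|\nabla^jF(s,x_t)-\nabla^jF(t,x_t)|&\le C(s-t)&&(0\le j<n),\\
|\nabla^nF(s,x_t)-\nabla^nF(t,x_t)|&\le C(s-t)^{\alpha\theta}.
\end{align*}
\end{definition}

The class grows when $\theta$ or $\alpha$ decreases.

\begin{example}
Every bounded $\sigma$ satisfying the assumptions of \cite{An} is in $\Cl^{2,1}_\alpha$. If $f$ is bounded and $\theta$-H\"older, then $f(x(t),\sup_{s\le t}|x(s)|)$ is in $\Cl^{0,\theta}_\alpha$, with no smoothing of the maximum. If $f\in C_b^\infty$, and $g$ is bounded and uniformly $\theta$-H\"older in the path, then $f\big(x(t),\int_0^tg(s,x_s)\,ds\big)$ is in $\Cl^{n,\theta}_\alpha$ for all $n$.
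\end{example}

\subsection{Expansions of functionals}

We treat H\"older paths and their step approximations together. Let $\pi\subset[0,1]$ be a finite set or a closed interval. A path $y$ is \emph{$M$-regular on $\pi$} if $|y_{t,s}|\le M(s-t)^\alpha$ for $t<s$ in $\pi$, and $y$ is constant on $[u,v)$ whenever $u<v$ are consecutive points of $\pi$. Put
\[
\Rem^j_{t,s}(y)=\nabla^jF(s,y)-\sum_{i=0}^{n-j}\frac1{i!}\nabla^{j+i}F(t,y)\,y_{t,s}^{\otimes i}.
\]
The idea of estimating such remainders by coarsening the path at a well-chosen scale is due to Ananova and Cont \cite{AC17,AC26}; see also \cite{An,Bielert,GL}. We apply it once for each derivative.

\begin{lemma}\label{lem:taylor}
Let $F\in\Cl^{n,\theta}_\alpha$, $0<\gamma\le1$ and $\gamma(1-\alpha)^n<\alpha\theta$. If $y$ is $M$-regular on $\pi$, then
\[
|\Rem^j_{t,s}(y)|\le C(s-t)^{\gamma(1-\alpha)^j}\qquad(t<s\text{ in }\pi,\ 0\le j\le n),
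\]
where $C$ depends on $y$ and $\pi$ only through $M$.
\end{lemma}

\begin{proof}
Choose $\rho\in(1-\alpha,1)$ with $\gamma\rho^n\le\alpha\theta$, and set $\gamma_j=\gamma\rho^j$. By Bernoulli's inequality, $\rho^i+i\alpha\ge\rho+\alpha>1$ for $i\ge1$. We prove two statements by downward induction on $j$.
\begin{itemize}
\item[$(A_j)$] If $\pi$ is finite and its points are at least $\ell$ apart, $0<\ell\le1$, then $|\Rem^j_{t,s}|\le C\ell^{\gamma_n-\rho^{n-j}}(s-t)$.
\item[$(B_j)$] For every $\pi$, $|\Rem^j_{t,s}|\le C(s-t)^{\gamma_j}$.
\end{itemize}

To prove $(A_j)$, first let $u<v$ be consecutive points. The path $y_v$ is a vertical perturbation of $y_u$ at time $v$. Taylor's formula at time $v$ and the horizontal bounds give
\[
|\Rem^j_{u,v}|\le C(v-u)+C(v-u)^{\alpha\theta+(n-j)\alpha}
\le C(v-u)^{1+\gamma_n-\rho^{n-j}}\le C\ell^{\gamma_n-\rho^{n-j}}(v-u).
\]
For general $t<u<s$ in $\pi$, expanding the difference of the Taylor polynomials at times $u$ and $t$ around $y(u)$ gives
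\[
\Rem^j_{t,s}-\Rem^j_{t,u}-\Rem^j_{u,s}=\sum_{i=1}^{n-j}\frac1{i!}\Rem^{j+i}_{t,u}\,y_{u,s}^{\otimes i}.
\]
Put $z=(u-t)\ell^{-\rho^{n-j-i}}$. Since $\gamma_{j+i}\le\rho^i\le1$, statements $(A_{j+i})$ and $(B_{j+i})$ yield
\[
|\Rem^{j+i}_{t,u}|\le C\ell^{\gamma_n}\min(z,z^{\gamma_{j+i}})\le C\ell^{\gamma_n}z^{\rho^i}
=C\ell^{\gamma_n-\rho^{n-j}}(u-t)^{\rho^i}.
\]
So the defect is at most $C\ell^{\gamma_n-\rho^{n-j}}(s-t)^{\rho+\alpha}$, and Lemma \ref{lem:sew} gives $(A_j)$.

To prove $(B_j)$, define $\ell\le s-t$ by $\ell^{\rho^{n-j}}=s-t$. Let $u_0=t$, and let $u_{i+1}$ be the first point of $\pi\cap[u_i+\ell,s]$ as long as there is one. The last point $u_m$ satisfies $s-u_m<\ell$. Let $y'$ equal $y$ on $[0,t]$, $y(u_i)$ on $[u_i,u_{i+1})$, and $y(u_m)$ on $[u_m,1]$. Then $\|y'_s-y_s\|_\infty\le M\ell^\alpha$, and $y'$ is $M$-regular on $\{u_0,\dots,u_m\}$. By $(A_j)$,
\[
|\Rem^j_{t,s}(y)|\le|\Rem^j_{t,u_m}(y')|+C\ell^{\alpha\theta}\le C\ell^{\gamma_n}=C(s-t)^{\gamma_j}.\qedhere
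\]
\end{proof}

\begin{hyp}[Coefficients]\label{ass:coef}
The drift $b$ is non-anticipative, bounded, and $\theta$-H\"older in the path uniformly in time. The $k\times d$ matrix $\sigma$ belongs to $\Cl^{n,\theta}_\alpha$. The order of the rough path satisfies $N\le n+1$, and there is a number $\gamma$ with
\[
1-\alpha<\gamma\le\min(1,N\alpha),\qquad\gamma(1-\alpha)^n<\alpha\theta .
\]
\end{hyp}

Let $\sigma_1,\dots,\sigma_d$ be the columns of $\sigma$, and define $\sigma_{iw}=(\nabla\sigma_w)\sigma_i$. Then $\sigma_w$ is a universal polynomial in $\sigma,\dots,\nabla^{|w|-1}\sigma$. In particular it is bounded and $\theta$-H\"older in the path. Set
\begin{equation}\label{eq:J}
J_{t,s}(y)=y_{t,s}-\int_t^sb(u,y)\,du-\sum_{1\le|w|\le N}\sigma_w(t,y)X^w_{t,s}.
\end{equation}

\begin{lemma}\label{lem:defect}
Let Assumption \ref{ass:coef} hold and $\|\X\|\le R$. If $t<u<s$ and $y$ is $M$-regular on a set containing $t$ and $u$, then
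\[
|J_{t,s}-J_{t,u}-J_{u,s}|\le C_{M,R}\big(|J_{t,u}|(s-t)^\alpha+(s-t)^{\alpha+\gamma}\big).
\]
\end{lemma}

\begin{proof}
By Chen's relation the defect equals $\sum_{1\le|w|\le N}Z_wX^w_{u,s}$, where
\[
Z_w=\sigma_w(u,y)-\sum_{0\le|v|\le N-|w|}\sigma_{vw}(t,y)X^v_{t,u}.
\]
Let $P(z)=\sum_{j\le n}\frac1{j!}\nabla^j\sigma(t,y)(z-y(t))^{\otimes j}$, and define $P_w$ from $P$ in the same way as $\sigma_w$ from $\sigma$. Then $\sigma_w(t,y)=P_w(y(t))$, and by Lemma \ref{lem:taylor}
\[
|\sigma_w(u,y)-P_w(y(u))|\le C(u-t)^{\gamma(1-\alpha)^{|w|-1}}.
\]
The point $z=y(t)+\sum_{1\le|v|\le N}P_v(y(t))X^v_{t,u}$ satisfies $|y(u)-z|\le|J_{t,u}|+C(u-t)$. Moreover,
\[
P_w(z)=\sum_{0\le|v|\le N-|w|}P_{vw}(y(t))X^v_{t,u}+O\big((u-t)^{(N-|w|+1)\alpha}\big).
\]
For $N\le2$ this is Taylor's formula. For $N\ge3$, $\X_{t,u}$ is the truncated signature of a Lipschitz path of length $O((u-t)^\alpha)$ \cite[Chapter 7]{FV}. Solve the ordinary equation driven by this path, starting from $y(t)$, with $P$ cut off outside a large ball around $y(t)$. By iterating the chain rule, both sides agree with the value of $P_w$ at the endpoint, up to the stated error.

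Add the three errors and multiply by $|X^w_{u,s}|\le R(s-t)^{|w|\alpha}$. The claim follows from $\gamma\le\min(1,N\alpha)$ and $\gamma(1-\alpha)^j+j\alpha\ge\gamma$.
\end{proof}

\section{Path-dependent equations driven by random rough paths}\label{sec:main}

\subsection{Solutions and the Euler scheme}

We adopt Davie's notion of solution and his discrete approximation \cite{Davie}.

\begin{definition}\label{def:sol}
A \emph{solution} of \eqref{eq:rde} is a continuous path $Y$ with $Y(0)=y_0$ such that $J_{t,s}(Y)=o(s-t)$ uniformly as $s-t\to0$. The \emph{Euler scheme} $\Eu^\nu(\X)$ is the right-continuous step path $y$ on the grid $\pi_\nu=2^{-\nu}\mathbb Z\cap[0,1]$ with $y(0)=y_0$ and $J_{u,v}(y)=0$ for consecutive grid points $u<v$.
\end{definition}

The scheme is explicit and non-anticipative in $\X$. A prescribed initial segment, as in \cite{An}, can be absorbed into the coefficients.

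\begin{proposition}[A priori bounds]\label{prop:apriori}
Let Assumption \ref{ass:coef} hold and $\|\X\|\le R$.
\begin{enumerate}
\item[(i)] For $y=\Eu^\nu(\X)$ and $t<s$ in $\pi_\nu$, we have $|y_{t,s}|\le C_R(s-t)^\alpha$ and $|J_{t,s}(y)|\le C_R(s-t)^{\alpha+\gamma}$.
\item[(ii)] The paths $\Eu^\nu(\X)$, with $\nu\ge1$ and $\|\X\|\le R$, form a relatively compact set for the supremum norm. For fixed $\X$, every limit point as $\nu\to\infty$ is a solution.
\item[(iii)] Every solution satisfies $[Y]:=\sup_{t<s}|J_{t,s}(Y)|/(s-t)^{\alpha+\gamma}<\infty$.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) Let $M=1+\|b\|_\infty+R\sum_w\|\sigma_w\|_\infty$, so that $|J_{t,s}|\le(s-t)^\alpha$ implies $|y_{t,s}|\le M(s-t)^\alpha$. With the constants of Lemmas \ref{lem:sew} and \ref{lem:defect}, put $C_0=2c_{\alpha+\gamma}C_{M,R}$. Choose $\delta\in(0,1)$ with $C_0\delta^{\alpha\wedge\gamma}\le1$.

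We show that $|J_{t,s}|\le C_0(s-t)^{\alpha+\gamma}$ when $s-t\le\delta$, by induction on the number of steps in $[t,s]$. For one step $J=0$. If the bound holds on all shorter intervals, then $y$ is $M$-regular on their grid points. Lemma \ref{lem:defect} then gives the hypothesis of Lemma \ref{lem:sew} on $\pi_\nu\cap[t,s]$, with $\mu=\alpha+\gamma$ and $A=2C_{M,R}$. This closes the induction.

The interval $[0,1]$ splits into $O(1/\delta)$ grid intervals, each a single step or of length at most $\delta$. Hence $y$ is bounded, and both estimates also hold for $s-t>\delta$.

(ii) By (i), each of these paths is within $C_R2^{-\nu_0\alpha}$ of a bounded set of step paths on $\pi_{\nu_0}$, for every $\nu_0$. This gives compactness. A limit point is $\alpha$-H\"older. It inherits the bound on $J$ at dyadic times, and then at all times by continuity. Since $\alpha+\gamma>1$, it is a solution.

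(iii) A solution satisfies $|J_{t,s}|\le C(s-t)$, so it is $\alpha$-H\"older. By Lemma \ref{lem:defect}, the defect of $J$ is $O((s-t)^{\alpha+\gamma})$. Apply Lemma \ref{lem:sew} along partitions with vanishing mesh.
\end{proof}

\begin{remark}\label{rem:compare}
Let $2\le p<3$ and $\alpha=1/p$. Bounded coefficients as in \cite{An,GL} satisfy Assumption \ref{ass:coef} with $n=N=2$, $\theta=1$ and $\gamma=2\alpha$.

(a) For these coefficients the two notions of solution agree. If $Y$ is a solution, then $(Y,\sigma(\cdot,Y))$ is a controlled path, and summing $J$ over partitions gives the rough integral equation of \cite{An}. Conversely, suppose that this pair solves the integral equation. The estimate for rough integrals gives $|J_{t,s}|\le C\min\{(s-t)^\alpha,\omega(t,s)^\mu\}$, with a control $\omega$ and $\mu>1$. So $Y$ is $\alpha$-H\"older. Lemma \ref{lem:defect} and sewing then improve a bound $|J_{t,s}|\le C\omega(t,s)^\mu(s-t)^{i\alpha}+C(s-t)^{\alpha+\gamma}$ from $i$ to $i+1$. After finitely many steps, $J_{t,s}=o(s-t)$.

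(b) A $p$-rough path with control $\omega$ becomes $\alpha$-H\"older under the time change $\lambda(t)=(t+\omega(0,t))/(1+\omega(0,1))$. Since $\lambda^{-1}$ is Lipschitz, the time-changed coefficients still satisfy Assumption \ref{ass:coef}. So Proposition \ref{prop:apriori} contains the existence statements of \cite{An,GL} for bounded coefficients.
\end{remark}

\begin{definition}
Let the driver be as in Assumption \ref{ass:noise}. A \emph{weak solution} consists of a filtered probability space, an $(\F_t)$-fBm $B$, and an adapted process $Y$ which almost surely solves \eqref{eq:rde} with driver $\X(B)$. It is \emph{strong} if $Y$ is adapted to $B$. The equation is \emph{well posed in law} if a weak solution exists and all weak solutions give the same law to $(B,Y)$.
\end{definition}

Let $\sigma^0$ be the matrix formed by the first $d_0$ columns of $\sigma$. We call $\sigma$ \emph{elliptic} if $\sigma^0(\sigma^0)^\top\ge cI$ everywhere, for some $c>0$.

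\subsection{The main result and its proof}

\begin{theorem}[Well-posedness in law]\label{thm:main}
Let $\X$ be the canonical lift, of order $n+1$, of a $d$-dimensional fBm, where $H>1/4$ or $d=1$. Let $\sigma\in\Cl^{n,\theta}_H$ be elliptic. Let $b$ be non-anticipative, bounded and uniformly $\theta$-H\"older in the path. If $\theta>\theta_*$, with $\theta_*$ given by \eqref{eq:crit}, then \eqref{eq:rde} is well posed in law, and $(B,\Eu^\nu(\X))$ converges in law to $(B,Y)$.
\end{theorem}

\begin{theorem}[Deterministic drivers]\label{thm:noise}
Let $\mathbf Z$ be any $\alpha$-H\"older rough path of order $2$, with $1/3<\alpha<1/2$, and let $B$ be a $k$-dimensional Brownian motion. Let $\sigma\in\Cl^{2,1}_\alpha$, and let $b$ be non-anticipative, bounded and uniformly Lipschitz in the path. For every $\varepsilon>0$ the equation
\[
dY(t)=b(t,Y_t)\,dt+\varepsilon\,dB(t)+\sigma(t,Y_t)\,d\mathbf Z(t),\qquad Y(0)=y_0,
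\]
driven by the joint lift of Example \ref{ex:noise}(b), is well posed in law, and its Euler scheme converges in law.
\end{theorem}

Both theorems are special cases of the following statement.

\begin{proposition}\label{prop:general}
Let Assumptions \ref{ass:noise} and \ref{ass:coef} hold, let $\sigma$ be elliptic, and put $a=\theta(\alpha+\gamma-1)/\gamma$. Suppose that some $\beta\in(H+1/2,2)$ satisfies
\begin{equation}\label{eq:cond}
\beta(1-\theta)<\alpha,\qquad\beta(1-a)<1,
\end{equation}
and that $\alpha+\beta>1$ or $\X$ is scalar. Then \eqref{eq:rde} is well posed in law, and $(B,\Eu^\nu(\X))$ converges in law to $(B,Y)$.
\end{proposition}

\begin{proof}[Proof of Theorems \ref{thm:main} and \ref{thm:noise}]
For Theorem \ref{thm:main}, take $\alpha$ slightly below $H$, $\beta$ slightly above $H+1/2$, and $\gamma$ slightly below $\min\{1,\alpha\theta(1-\alpha)^{-n}\}$. Then $\gamma>1-\alpha$ because $\theta>\kappa$. Also $\gamma\le\gamma(1-\alpha)^n+n\alpha\le(n+1)\alpha$. So Assumption \ref{ass:coef} holds.

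If $H>1/4$, then $\alpha+\beta>1$. The first inequality in \eqref{eq:cond} follows from $\theta>1/(2H+1)$. The number $a$ is arbitrarily close to $\min(\theta H,\theta-\kappa)$. Both entries exceed $(2H-1)/(2H+1)=1-1/(H+1/2)$, since $\theta>\theta_*$. This gives the second inequality.

For Theorem \ref{thm:noise}, the coefficient $(\varepsilon I,\sigma)$ is elliptic. Take $\gamma=2\alpha$, so that $a>0$, and take $\beta$ slightly above $1$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:general}]
\emph{Existence.} We regard the Euler schemes as elements of the closure of the dyadic step paths in the supremum norm, which is a separable Banach space. We give $\X$ the uniform topology. By Proposition \ref{prop:apriori}(ii), the laws of $(W,\X,\|\X\|,\Eu^\nu(\X))$ are tight. Take a limit point $(W,\X,\|\X\|,Y)$. The law of the first three components does not depend on $\nu$, so $\X$ is the same function of $W$ as before. By Skorokhod's representation, the bounds of Proposition \ref{prop:apriori}(i) pass to the limit, and $Y$ is almost surely a solution. The increments of $W$ after time $t$ are independent of $(W,\Eu^\nu(\X))$ stopped at $t$, and this property also passes to the limit. Thus $W$ is a Brownian motion in the filtration generated by $(W,Y)$.

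\medskip
\emph{Construction of a control.} Now let $(B,Y)$ be any weak solution. Fix $R\ge1$ and $\varepsilon\in(0,1/2)$, and let $\Omega_R=\{\|\X\|\le R,\ [Y]\le R\}$. For all large $\nu$ we shall construct an adapted smooth $h$, vanishing near $0$, such that
\begin{equation}\label{eq:goal}
\|h\|_\beta\le\varepsilon\ \text{ always},\qquad\|\Eu^\nu(T_h\X)-Y\|_\infty\le\varepsilon\ \text{ on }\Omega_R .
\end{equation}
Constants below may depend on $R$, but not on $\varepsilon,\tau,\nu$.

Choose $\eta>0$ such that \eqref{eq:cond} holds with $\beta+\eta$ in place of $\beta$. Let $\tau$ be a small power of $2$, and set $t_i=i\tau$ and $D=\tau^{\beta+\eta}$. Then
\begin{equation}\label{eq:small}
D^\theta\tau^\alpha+D^a\tau=o(D)\qquad(\tau\to0).
\end{equation}
Let $\ell$ be the largest power of $2$ not exceeding $\min(\tau,D^{\theta/\gamma})$. Let $\nu$ be so large that $2^{-\nu}\le\ell$ and $2^{-\nu\alpha}\le\tau D$. Write $\sigma^+=(\sigma^0)^\top(\sigma^0(\sigma^0)^\top)^{-1}$ for the right inverse of $\sigma^0$.

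Start with $h^0=0$. Given $h^i$, let $\tilde Y^i=\Eu^\nu(T_{h^i}\X)$ and form the proposal
\[
\hat h^{i+1}(t)=h^i(t)-\phi\Big(\frac{t-t_i}\tau\Big)\,\sigma^+(t_i,\tilde Y^i)\big(\tilde Y^i(t_i)-Y(t_i)\big).
\]
Accept it, that is, set $h^{i+1}=\hat h^{i+1}$, if $\|\hat h^{i+1}\|_\beta\le\varepsilon$. Otherwise set $h^{i+1}=h^i$. The function $h^{i+1}$ is $\F_{t_i}$-measurable, and later steps do not change it on $[0,t_{i+1}]$. So the final function $h^{1/\tau}$ is adapted and satisfies the first half of \eqref{eq:goal}.

We now work on $\Omega_R$ and argue by induction on $i$. Write $h=\hat h^{i+1}$, $\tilde Y=\Eu^\nu(T_h\X)$ and $e=\tilde Y-Y$. Note that $\tilde Y=\tilde Y^i$ on $[0,t_i]$. The induction hypothesis is that the first $i$ proposals were accepted, that $|e|\le D$ on $[0,t_i]$, and that $|e(t_i)|\le D/2$.

For small $\tau$ we have $\|h\|_\beta\le\varepsilon+CD\tau^{-\beta}\le1$. So Lemma \ref{lem:shift} applies with $\bar\beta=\min(\beta,1)$, and Proposition \ref{prop:apriori}(i) applies to $\tilde Y$ with uniform constants. Subtract the expansions \eqref{eq:J} of $\tilde Y$ and $Y$. If $t<s$ are in $\pi_\nu$ and $|e|\le D$ on $[0,s)$, we obtain
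\begin{equation}\label{eq:diff}
|e_{t,s}-\sigma^0(t,\tilde Y)h_{t,s}|\le C\Big(D^\theta(s-t)^\alpha+(s-t)^{\alpha+\gamma}+\|h\|_{\bar\beta,[t,s]}(s-t)^{\alpha+\bar\beta}\Big).
\end{equation}
The next two properties complete the induction when $\tau$ is small, uniformly in $i$ and $\nu$.

\begin{claim}[Tracking]
We have $|e|\le D$ on $[t_i,t_{i+1}]$, and $|e(t_{i+1})|\le D/2$.
\end{claim}

Let $s\in\pi_\nu\cap(t_i,t_{i+1}]$ be such that $|e|\le D$ on $[0,s)$. Cut $[t_i,s]$ into at most $\tau/\ell$ grid intervals of length at most $\ell$. On each of them the right side of \eqref{eq:diff} is at most $CD^\theta\ell^\alpha$, because $\ell^\gamma\le D^\theta$ and $\|h\|_{\bar\beta,[t_i,t_{i+1}]}\le CD\tau^{-\bar\beta}$. The total error is therefore at most
\[
C\tau D^\theta\ell^{\alpha-1}\le C(D^\theta\tau^\alpha+D^a\tau)=o(D).
\]
On $[t_i,t_{i+1}]$ the variation of $h$ is $O(D)$, and $\sigma^0(\cdot,\tilde Y)$ oscillates by $O(\tau^{\alpha\theta})$. Summing \eqref{eq:diff} thus gives
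\[
e(s)=\Big(1-\phi\Big(\frac{s-t_i}\tau\Big)\Big)e(t_i)+o(D).
\]
In particular $|e(s)|\le3D/4$. Between consecutive points of $\pi_\nu$, the path $\tilde Y$ is constant and $Y$ moves by at most $C2^{-\nu\alpha}\le D/4$. So the bound $|e|\le D$ propagates along the grid up to $t_{i+1}$, where $e(t_{i+1})=o(D)$.

\begin{claim}[Small cost]
We have $\|h\|_\beta\le\varepsilon$, so the proposal is accepted.
\end{claim}

If $\beta\ge1$, the bounds $|\dot h|\le CD/\tau$ and $|\ddot h|\le CD/\tau^2$ give $\|h\|_\beta\le CD\tau^{-\beta}=C\tau^\eta$.

If $\beta<1$, then $D/\tau$ may be large, and we must use cancellation between the corrections. Let $r\ge\tau$ be a small power of $2$. Let $Q$ be the maximum of $|h_{t,s}|/(s-t)^\beta$ over pairs $t<s$ in $\{t_0,\dots,t_{i+1}\}$ with $s-t\le r$. On each $[t_j,t_{j+1}]$ the function $h$ has the fixed profile $\phi$, so $\|h\|_{\beta,[t,s]}\le CQ$ for all these pairs.

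Let $\Pi(t)=\sigma^+\sigma^0(t,\tilde Y)$. We claim that, for the same pairs,
\begin{equation}\label{eq:proj}
|h_{t,s}-\Pi(t)h_{t,s}|\le CQ(s-t)^{\alpha+\beta}.
\end{equation}
In the scalar case $\Pi=1$ and there is nothing to prove. Otherwise $\alpha+\beta>1$. Since $\alpha<H<1/2<\gamma$, Lemma \ref{lem:taylor} shows that $\sigma(\cdot,\tilde Y)$, and hence $\Pi$, is $\alpha$-H\"older on the grid. By construction, $\Pi(t_j)h_{t_j,t_{j+1}}=h_{t_j,t_{j+1}}$. So \eqref{eq:proj} is Lemma \ref{lem:sew} applied to $\Xi_{t,s}=\Pi(t)h_{t,s}$.

Now combine \eqref{eq:proj}, \eqref{eq:diff} and $|e_{t,s}|\le2D$. As $\tau\le s-t\le r$, we get
\[
Q\le C\big(D\tau^{-\beta}+D^\theta\tau^{\alpha-\beta}+r^{\alpha+\gamma-\beta}+Qr^\alpha\big),
\]
with $C$ independent of $r$. For small $r$ the last term is absorbed, and \eqref{eq:small} gives $Q\le C(\tau^\eta+r^{\alpha+\gamma-\beta})$. Cutting longer intervals into pieces of length $r$ yields
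\[
\|h\|_\beta\le Cr^{\beta-1}Q\le C\big(r^{\beta-1}\tau^\eta+r^{\alpha+\gamma-1}\big).
\]
Since $\alpha+\gamma>1$, this is at most $\varepsilon$ if we choose first $r$ and then $\tau$ small.

\medskip
\emph{Conclusion.} Taking $\tau$ so small that also $D\le\varepsilon$, we obtain \eqref{eq:goal}. Let $f$ be a function of two paths, bounded by $1$ and $1$-Lipschitz in each argument. Since $T_h\X=\X(B+h)$,
\[
\big|\E f(B,Y)-\E f\big(B+h,\Eu^\nu(\X(B+h))\big)\big|\le2\varepsilon+2\Pp(\Omega_R^c).
\]
By Lemma \ref{lem:girs}, replacing $B+h$ by $B$ changes the second expectation by at most $C\varepsilon$. Let $\nu\to\infty$, then $\varepsilon\to0$, and then $R\to\infty$, using Proposition \ref{prop:apriori}(iii). We find that $(B,\Eu^\nu(\X(B)))$ converges in law to $(B,Y)$. The laws in this sequence do not depend on the chosen weak solution, so their limit does not either.
\end{proof}

\begin{remark}[Unbounded coefficients]
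Suppose that the bounds on $b$ and $\sigma$ hold only on bounded sets of paths, as they do for the Lipschitz coefficients of \cite{An}. Replace $x$ by $\psi\circ x$ in the coefficients, where $\psi$ is smooth, compactly supported, and equal to the identity on the ball of radius $R+1$. This gives solutions up to the exit time from any ball. It also shows that all weak solutions on $[0,1]$ have the same law. Indeed, add the condition $\|Y\|_\infty\le R$ to $\Omega_R$. By \eqref{eq:goal}, the original and truncated Euler schemes along $T_h\X$ coincide on $\Omega_R$, and the proof is unchanged.
\end{remark}

\section{Optimality of the main result}\label{sec:opt}

In this section $H\in(1/4,1)$, $H\ne1/2$, $d=k=2$, $b=0$ and $y_0=0$. The driver is the canonical lift of order $n+1$, and $\kappa,\theta_*$ are given by \eqref{eq:crit}.

\begin{theorem}[The exponent is sharp]\label{thm:sharp}
Let $n\ge0$ and $0<\theta\le1$.
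\begin{enumerate}
\item[(i)] If $\theta<\kappa$, there is an elliptic $\sigma\in\Cl^{n,\theta}_H$ such that, almost surely, \eqref{eq:rde} has no solution on any interval $[0,T]$, $T>0$.
\item[(ii)] If $\kappa\le\theta<\theta_*$, there is an elliptic $\sigma\in\Cl^{n,\theta}_H$ for which \eqref{eq:rde} has two strong solutions with different laws.
\end{enumerate}
\end{theorem}

\begin{theorem}[Smooth coefficients]\label{thm:nostrong}
Let $n\ge4$. Consider coefficients $\sigma$ such that $\nabla^j\sigma$ is bounded and $d_\infty$-Lipschitz for every $j\ge0$, and $\mathcal D\nabla^j\sigma=0$ for $j<n$.
\begin{enumerate}
\item[(i)] There is an elliptic $\sigma$ of this kind for which \eqref{eq:rde} is well posed in law but has no strong solution.
\item[(ii)] There is a degenerate $\sigma$ of this kind for which \eqref{eq:rde} has two strong solutions with different laws.
\end{enumerate}
\end{theorem}

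\subsection{The common form of the examples}

Let $I_m=[1/(m+1),1/m]$, and let $x(I_m)$ be the increment of $x$ over $I_m$. With $c_0\in\{0,1\}$ and $m_0$ large, we take
\[
\sigma=\begin{pmatrix}1&0\\F&c_0\end{pmatrix},\qquad F(t,y)=\sum_{m\ge m_0}A_mf_m(y)\,\Phi_m(t,y^1).
\]
Here $A_m>0$, and $\Phi_m$ is non-anticipative and vanishes for $t\le1/(m+1)$. The factor $f_m(y)\in[0,1]$ depends only on the restriction of $y$ to the preceding interval $I_{m+1}$. If $c_0=1$ and $F$ is bounded, then $\sigma$ is elliptic.

Suppose that, for $j\le n$, the functional $\nabla^j\Phi_m$ is bounded by $K_m$ and is $(K_m/r_m)$-Lipschitz in the path, where $r_m\le1$. Suppose that its horizontal Lipschitz constant is at most $K_m$ for $j<n$, and at most $K_mr_m^{-1/H}$ for $j=n$. Suppose also that $f_m$ is $(1/r_m)$-Lipschitz. Interpolation then gives
\begin{equation}\label{eq:sum}
\sum_mA_mK_mr_m^{-\theta}<\infty\quad\Longrightarrow\quad\sigma\in\Cl^{n,\theta}_H .
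\end{equation}

The vertical derivative of $F$ in the second coordinate is zero. So, for $|w|\ge2$, only the words $w=1\cdots1$ contribute to \eqref{eq:J}. Thus $Y$ is a solution exactly when $Y^1=B^1$ and
\begin{equation}\label{eq:exp}
Y^2_{t,s}=c_0B^2_{t,s}+\sum_{j=0}^n\nabla_1^jF(t,Y)\frac{(B^1_{t,s})^{j+1}}{(j+1)!}+o(s-t).
\end{equation}

For a fixed continuous path $x$, each $\Phi=\Phi_m$ used below satisfies $\Phi(t,x_t+e\mathbf 1_{[t,1]})=g(t,x(t)+e)$. The \emph{field} $g(t,z)$ is smooth in $z$, and all its $z$-derivatives are Lipschitz in $t$. With $\Gamma(t,z)=\int_0^zg(t,z')\,dz'$, we define the integral by the ordinary chain rule:
\[
\int_0^t\Phi\,dx=\Gamma(t,x(t))-\int_0^t\partial_v\Gamma(v,x(v))\,dv .
\]
If $x$ is $\alpha$-H\"older, then
\begin{equation}\label{eq:chain}
\int_t^s\Phi\,dx=\int_{x(t)}^{x(s)}g(t,z)\,dz+O((s-t)^{1+\alpha}).
\end{equation}
In each example we shall relate \eqref{eq:exp} to the integral identity
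\begin{equation}\label{eq:int}
Y^1=B^1,\qquad Y^2_{t,s}=c_0B^2_{t,s}+\sum_mA_mf_m(Y)\int_t^s\Phi_m\,dB^1 .
\end{equation}

Uniqueness in law fails if one bit of information can be passed from each interval to the next.

\begin{lemma}\label{lem:bit}
Suppose that the series in \eqref{eq:int} converges uniformly for any choice of the factors $f_m\in[0,1]$, and that every path satisfying \eqref{eq:int} is a solution. For $\iota\in\{0,1\}$, let $Y^\iota$ be given by \eqref{eq:int} with every $f_m(Y)$ replaced by $\iota$. If almost surely $f_m(Y^\iota)=\iota$ for all large $m$, then there are two strong solutions with different laws.
\end{lemma}

\begin{proof}
Replace $f_m(Y)$ by $\iota$ only for $m\ge M$. Then \eqref{eq:int} defines an adapted process $Y^{\iota,M}$: it equals $Y^\iota$ on $[0,1/M]$ and is determined recursively afterwards. Almost surely, for large $M$ this process does not depend on $M$ and satisfies \eqref{eq:int}. The limit is a strong solution $Y$ with $f_m(Y)\to\iota$.
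\end{proof}

The remaining examples use a functional whose integral grows at the large rate $1/\tau$. Fix a smooth compactly supported $\psi\colon\R\to[-2,2]$ with $\psi(z)=z$ on $[-1,1]$. Let $T_1$ be the first time at which $|B^1|=1$, or $1$ if there is none.

\begin{proposition}\label{prop:steer}
Let $n\ge0$ and $\epsilon>0$, and let $\tau$ be small enough. Put $K=\tau^{-\epsilon}$ and $r=\tau^{1/\kappa+\epsilon}$. For every interval $I\subset[0,1]$ of length $L\tau$, $L\in\mathbb N$, there is a non-anticipative functional $\Phi$ of scalar paths, vanishing for $t\le\min I$, with the following properties.
\begin{enumerate}
\item[(a)] For every $j\ge0$, $\nabla^j\Phi$ is bounded by $C_jK$, is $(C_jK/r)$-Lipschitz in the path, and is horizontally $(C_jKr^{-1/H})$-Lipschitz. It is horizontally constant if $j<n$.
\item[(b)] The field $g(t,z)$ is a polynomial of degree at most $n$ in $\psi(z)$. Its coefficients are bounded by $CK$, are $(CKr^{-1/H})$-Lipschitz in $t$, and are constant for $t\ge\max I$.
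\item[(c)] With probability at least $1-\tau$, we have $\big|\int_0^t\Phi\,dB^1-L\big|\le1$ whenever $\max I\le t\le T_1$.
\end{enumerate}
\end{proposition}

The proof is given in the Appendix. Suppose that $\Phi_m$ is obtained from this proposition on $I_m$, with parameters $L_m$ and $\tau_m=|I_m|/L_m$, and that $\sum A_m\tau_m^{-\epsilon}<\infty$. On $[t,T_1]\times[-1,1]$, with $t>0$, the field of $F$ is a polynomial of degree at most $n$ with Lipschitz coefficients. By \eqref{eq:exp} and \eqref{eq:chain}, every solution satisfies \eqref{eq:int} for $0<t<s\le T_1$. By (c) and the Borel--Cantelli lemma, \eqref{eq:int} in turn implies that almost surely, for all large $m$,
\begin{equation}\label{eq:incr}
Y^2(I_m)=c_0B^2(I_m)+A_mL_mf_m(Y)+O\Big(\sum_{j\ge m}A_j\Big).
\end{equation}

\subsection{Proof of Theorem \ref{thm:sharp}}

Throughout this proof $c_0=1$, and $\epsilon>0$ is small.

\emph{Part (i).} Use Proposition \ref{prop:steer} with $L_m=2^m$, and take $A_m=2^{-m}$ and $f_m=1$. The series in \eqref{eq:sum} is at most $C\sum2^{-m}\tau_m^{-\theta/\kappa-2\epsilon}$, which converges since $\theta<\kappa$. By \eqref{eq:incr}, any local solution has $Y^2(I_m)\to1$. This contradicts continuity at $0$. The same conclusion holds for any notion of integral that obeys the ordinary chain rule away from $t=0$.

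\medskip
\emph{Part (ii).} If $H>1/2$ and $n\ge1$, the first entry of the maximum in \eqref{eq:crit} is the larger one, because $(1-H)(2H+1)<2H$. If $H>1/2$ and $n=0$, the second entry equals $1/(H(2H+1))$. So it suffices to treat the two cases below.

Cut the middle half $I_m'$ of $I_m$ into $2^m$ blocks of equal length $2\tau_m$. Then $\tau_{m+1}\asymp\tau_m\asymp m^{-2}2^{-m}$. Let $\Delta_ix$ be the increment of $x$ over the second half of block $i$, minus its increment over the first half. Write $\langle\cdot\rangle$ for the average over $i$. For $l=1,2$, the variables $\zeta^l_i=\tau_m^{-H}\Delta_iB^l$ form independent stationary Gaussian sequences. They have variance $v=4-2^{2H}$ and summable covariances $O(|i-i'|^{2H-4})$.

Let $\chi_m$ be truncation at the levels $\pm m$. We apply it to at most $C^m$ centred Gaussian variables of bounded variance. So, almost surely, it has no effect on them for large $m$.

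\smallskip
\emph{Case 1: $\theta<1/(2H+1)$.} We store the bit in the correlation between $Y^1$ and $Y^2$. Let $\Phi_m(t)$ be the trapezoidal function of time supported in $I_m$ and equal to $1$ on $I_m'$. Put
\[
A_m=\tau_m^{1/2-\epsilon},\qquad
f_{m-1}(y)=\phi\Big(\frac1{vA_m}\big\langle\chi_m(\tau_m^{-H}\Delta_iy^1)\,\chi_m(\tau_m^{-H}\Delta_iy^2)\big\rangle\Big).
\]
We may use \eqref{eq:sum} with $K_m=Cm^2$ and $r_m=c\tau_m^{H+1/2}$. The series converges because $\theta(H+1/2)<1/2$. Here $\nabla F=0$ and $t\mapsto F(t,Y)$ is Lipschitz, so \eqref{eq:int} implies \eqref{eq:exp}.

For $y=Y^\iota$ and large $m$, the average in $f_{m-1}$ equals $\langle\zeta_i^1\zeta_i^2\rangle+\iota A_m\langle(\zeta_i^1)^2\rangle$. The two averages have means $0$ and $v$, and variances $O(2^{-m})$. Since $\sum2^{-m}A_m^{-2}<\infty$, Chebyshev's inequality shows that the argument of $\phi$ tends to $\iota$ almost surely. Lemma \ref{lem:bit} applies.

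\smallskip
\emph{Case 2: $H>1/2$, $n=0$ and $\theta<1/(H(2H+1))$.} By increasing $\theta$ we may assume $\theta>\kappa=(1-H)/H$. We store the bit in an oscillating drift. Choose $\ell_m\asymp\tau_m^{(H+1/2-\epsilon)/H}$ with $\tau_m/\ell_m\in\mathbb N$, and cut $I_m'$ into cells $[s_l,s_l+\ell_m]$. Put $A_m=\ell_m/\tau_m$ and
\[
\Phi_m(t,x)=\sum_l\pm\,\chi_m\big(\ell_m^{-H}x_{s_l-\ell_m,s_l}\big)\,\phi'\Big(\frac{t-s_l}{\ell_m}\Big).
\]
The sign is $-$ for cells in the first half of a block and $+$ for cells in the second half.

The variables $\xi_l=\ell_m^{-H}B^1_{s_l-\ell_m,s_l}$ and $\eta_l=\ell_m^{-H}\int\phi'((t-s_l)/\ell_m)\,dB^1(t)$ form a stationary Gaussian sequence with covariances $O(|l-l'|^{2H-2})$. Since $H>1/2$, the constant $\mu=\E\xi_l\eta_l$ is positive. Put
\[
f_{m-1}(y)=\phi\Big(\frac{\langle\Delta_iy^2\rangle}{2\mu\ell_m^H}\Big).
\]
We may use \eqref{eq:sum} with $K_m=Cm$ and $r_m=c\ell_m^H$. The series converges because $(H+1/2)(1/H-\theta)>1$. The same series bounds the $H\theta$-H\"older norm of $t\mapsto F(t,Y)$. As $H\theta+H>1$, Young's estimate shows that \eqref{eq:int} implies \eqref{eq:exp}.

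For $y=Y^\iota$ and large $m$, we have $\langle\Delta_iy^2\rangle=\langle\Delta_iB^2\rangle+2\iota\ell_m^H\,\mathrm{av}_l(\xi_l\eta_l)$, where $\mathrm{av}_l$ is the average over the cells. The variance of $\ell_m^{-H}\langle\Delta_iB^2\rangle$ is $O(2^{-m}\tau_m^{-1+2\epsilon})$. The variance of $\mathrm{av}_l(\xi_l\eta_l)$ is at most a constant times a negative power of the number of cells. Both are summable in $m$. So the argument of $\phi$ tends to $\iota$ almost surely, and Lemma \ref{lem:bit} applies. \qed

\subsection{Proof of Theorem \ref{thm:nostrong}}

Use Proposition \ref{prop:steer} with $L_m=m^{10}$ and $\epsilon=1/12$, and take $A_m=2^{-m}m^{-10}$. Then $K_m\le Cm$, and $1/r_m$ grows polynomially in $m$. Let
\[
f_m(y)=\varphi_m\big(2^{m+1}y^2(I_{m+1})\big),
\]
where $\varphi_m\colon\R\to[0,1]$ is $Cm^2$-Lipschitz. The $d_\infty$-Lipschitz constant of the $j$-th vertical derivative of $A_mf_m\Phi_m$ is at most $C_j(m^{-7}+2^{-m}m^C)$. So $\sigma$ has the stated regularity. With $z_m=2^mB^2(I_m)$, formula \eqref{eq:incr} reads
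\begin{equation}\label{eq:rec}
2^mY^2(I_m)=c_0z_m+f_m(Y)+O(m^{-10}).
\end{equation}

\emph{Part (ii).} Take $c_0=0$ and $\varphi_m=\phi$. The field of $F$ is smooth in space and Lipschitz in time on all of $[0,1]$, and $(n+2)H>1$. So \eqref{eq:int} implies \eqref{eq:exp}, by \eqref{eq:chain}. The computation behind \eqref{eq:rec} gives $2^m(Y^\iota)^2(I_m)\to\iota$, and Lemma \ref{lem:bit} applies.

\medskip
\emph{Part (i).} Take $c_0=1$. Let $\varphi_m(z)=\lfloor z\rfloor\bmod2$ whenever $z$ is at distance at least $m^{-2}$ from $\mathbb Z$, and interpolate linearly elsewhere. Since $n\ge4$, we have $\theta_*<1$, and the equation is well posed in law by Theorem \ref{thm:main}.

Suppose that $Y$ is a strong solution. Then $f_m(Y)=q_m(B)$, where $q_m$ is a $[0,1]$-valued Borel function of the restriction of $B$ to $[0,1/(m+1)]$. Given this restriction, $z_m+q_m$ is Gaussian with variance at least $c4^m|I_m|^{2H}$, which exceeds $1$ for large $m$. So it is within $2m^{-2}$ of $\mathbb Z$ with probability $O(m^{-2})$. By \eqref{eq:rec} and the Borel--Cantelli lemma, almost surely $q_{m-1}=\lfloor z_m+q_m\rfloor\bmod2$ for all large $m$. We can therefore fix $m$ such that, with probability at least $0.9$,
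\begin{equation}\label{eq:parity}
q_M\in\{0,1\}\quad\text{and}\quad q_m\equiv q_M+\sum_{j=m+1}^M\lfloor z_j\rfloor\pmod2\qquad\text{for all }M\ge m .
\end{equation}

Let $h_M(t)=\big(0,\,2^{-M}\phi((t-\min I_M)/|I_M|)\big)$. Adding $h_M$ to $B$ increases $z_M$ by $1$, and leaves $q_M$ and the other $z_j$ unchanged. Also $\|h_M\|_2\to0$ in the H\"older norm of Section \ref{sec:rough}. By Lemma \ref{lem:girs}, the law of $B+h_M$ tends to that of $B$ in total variation. So \eqref{eq:parity} holds for both $B$ and $B+h_M$ with probability at least $0.8-o(1)$, and on this event $|q_m(B+h_M)-q_m(B)|=1$.

On the other hand, $\E|q(B+h_M)-q(B)|\to0$ for every bounded Borel function $q$. This is clear for continuous $q$. The general case follows by $L^1$ approximation and the convergence in total variation. We have reached a contradiction. \qed

\appendix
\section{Appendix: Proof of Proposition \ref{prop:steer}}

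Here $B$ is a scalar fBm with $H\ne1/2$. We first construct the functional near a set of typical paths, and then extend it to all paths. We allow complex paths, so that Lipschitz bounds follow from Cauchy's estimate.

A \emph{strategy} on $[0,\tau]$ consists of a partition $(v_l)$ and a function $u(v,x)$ of a time and a bounded Borel path $x\colon[0,\tau]\to\mathbb C$. On each cell $(v_l,v_{l+1}]$, the value $u(v,x)$ must be independent of $v$ and depend only on the increments of $x$ on $[0,v_l]$. It must be real for real $x$, and a polynomial in $z$ along every complex line $x+zx'$. The \emph{moments} of the strategy are
\[
M_i(t,x)=\int_0^t(x(v)-x(0))^i\,u(v,x)\,dv .
\]

\begin{lemma}\label{lem:moments}
Let $0\le j\le q$ be integers, $\lambda_j=(1-H)^{-j}$ and $\epsilon,A>0$. For every small $\tau$ there are a strategy with at most $\tau^{-C}$ cells and a Borel set $G$ of real continuous paths on $[0,\tau]$ with the following properties. The set $G$ is invariant under adding constants, and $\Pp(B\notin G)\le\tau^A$. Every complex path $x$ within distance $\tau^{H\lambda_j+\epsilon}$ of some path in $G$ satisfies
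\begin{gather*}
|u(v,x)|\le\tau^{-\lambda_j-\epsilon},\qquad|M_i(t,x)|\le\tau^{H(i-j)_+-\epsilon}\quad(0\le i\le q,\ t\le\tau),\\
|M_i(\tau,x)-\mathbf 1_{i=j}|\le\tau^A\quad(0\le i\le j).
\end{gather*}
\end{lemma}

\begin{proof}
Put $\Lambda=\log(1/\tau)$. For $j=0$, take $u=1/\tau$ and $G=\{\sup|x-x(0)|\le\Lambda\tau^H\}$.

Assume the lemma for some $j<q$. Choose $\delta>0$ small compared with $\epsilon$, then $\epsilon'>0$ small compared with $\delta$, and then $A'$ large. Choose $\ell\asymp\tau^{(1+\delta)/(1-H)}$ such that $L=\tau/(3\ell)$ is an integer. Then $L\ell^H\asymp\tau^{-\delta}$. A \emph{copy} will mean a time translate of the strategy of order $j$ with parameters $\epsilon',A'$ and duration $\tau'=\ell^{1+\delta}$. By the choice of parameters, for some $c>0$,
\begin{equation}\label{eq:scales}
\tau^{H\lambda_{j+1}+\epsilon}\le(\tau')^{H\lambda_j+\epsilon'}\le(\tau')^{H-\epsilon'}\le\ell^{H+c}.
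\end{equation}

\emph{The strategy.} Let $t_l=3l\ell$ for $0\le l\le L$, and $E_l=1-M_{j+1}(t_l,x)$. For $l<L$ put
\[
\xi_l=\ell^{-H}x_{t_l,t_l+\ell},\qquad\eta_l=\ell^{-H}x_{t_l+\ell,t_l+2\ell},\qquad a_l=\varsigma\xi_lE_l,
\]
where $\varsigma$ is the sign of $2H-1$. At time $t_l+\ell$ run a copy multiplied by $-a_l$. At time $t_l+2\ell$ run a copy multiplied by $a_l$. Set $u=0$ at all other times. Since $a_l$ is known at time $t_l+\ell$, this recursion defines a strategy with polynomially many cells. In words, $\xi_l$ predicts $\eta_l$, and the prediction is used to reduce the remaining error $E_l$.

\emph{The set $G$.} For $x=B$ we have $\E\xi_l\eta_l=2^{2H-1}-1$, which has sign $\varsigma$. Let $c_H=|2^{2H-1}-1|/2$. Let $G$ consist of the paths that lie in the good set of each of the $2L$ copies and satisfy
\[
\sup|x-x(0)|\le\Lambda\tau^H,\qquad\max_l(|\xi_l|,|\eta_l|)\le\Lambda,\qquad
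\varsigma\sum_{l<m}\xi_l\eta_l\ge c_Hm-\ell^{-H}\quad(m\le L).
\]
The first two conditions fail for $B$ with probability smaller than any power of $\tau$. For $m\le\ell^{-H/2}$, the third condition follows from the second. For larger $m$, the centred sum lies in the second Wiener chaos. Its variance is $O(m^{2-c'})$ for some $c'>0$, since the terms have covariances $O(|l-l'|^{4H-4})$. All moments in this chaos are comparable, so the failure probability is again smaller than any power of $\tau$. The copies contribute at most $2L(\tau')^{A'}$. Hence $\Pp(B\notin G)\le\tau^A$.

\emph{The moments.} Let $x$ be within $\tau^{H\lambda_{j+1}+\epsilon}$ of $x^*\in G$. By \eqref{eq:scales}, the induction hypothesis applies to every copy. Put $\varrho=3\Lambda\tau^H$. Consider a copy started at a time when $x-x(0)=y$, so that $|y|\le\varrho$. If $M'_{i'}$ are its own moments, its contribution to $M_i$ is $\sum_{i'\le i}\binom i{i'}y^{i-i'}M'_{i'}$. At all times this is $O((\tau')^{-\epsilon'}\varrho^{(i-j)_+})$. When the copy is complete, it equals
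\[
\mathbf 1_{i\ge j}\binom ijy^{i-j}+O((\tau')^{A'})+\mathbf 1_{i>j}\,O(\ell^{H+c}\varrho^{i-j-1}).
\]
So the complete $l$-th pair of copies contributes $a_lN_{l,i}$ to $M_i$, where
\begin{gather*}
N_{l,i}=O((\tau')^{A'})\quad(i\le j),\qquad N_{l,i}=O(\Lambda\ell^H\varrho^{i-j-1})\quad(i>j),\\
N_{l,j+1}=(j+1)\ell^H\big(\eta_l+O(\ell^c)\big).
\end{gather*}
By \eqref{eq:scales}, $\xi_l$ and $\eta_l$ differ by $O(\ell^c)$ from their values $\xi_l^*,\eta_l^*$ for $x^*$. Therefore
\[
E_{l+1}=(1-w_l)E_l,\qquad w_l=\varsigma\xi_lN_{l,j+1}=(j+1)\ell^H\big(\varsigma\xi^*_l\eta^*_l+o(1)\big),
\]
uniformly in $l$. We have $|1-w|\le\exp(-\operatorname{Re}w+|w|^2/2)$ and $|w_l|^2=o(\ell^H)$. The third condition in the definition of $G$ now gives
\[
|E_m|\le\exp\big((j+1)(1-c_H\ell^Hm/2)\big).
\]
In particular $|a_l|\le C\Lambda$ and $|E_L|\le C\exp(-c''\tau^{-\delta})\le\tau^A$. For $i\le j$ we get $|M_i(\tau,x)|\le C\Lambda L(\tau')^{A'}\le\tau^A$. For all $i\le q$ and $t\le\tau$,
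\[
|M_i(t,x)|\le C\Lambda\Big((\tau')^{-\epsilon'}\varrho^{(i-j)_+}+L(\tau')^{A'}+\mathbf 1_{i>j}\Lambda\tau^{-\delta}\varrho^{i-j-1}\Big)\le\tau^{H(i-j-1)_+-\epsilon}.
\]
Finally $|u|\le C\Lambda(\tau')^{-\lambda_j-\epsilon'}\le\tau^{-\lambda_{j+1}-\epsilon}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:steer}]
Apply Lemma \ref{lem:moments} with $j=q=n+1$, $A=3$, and $\epsilon/2$ in place of $\epsilon$. Note that $H\lambda_{n+1}=1/\kappa$, and put $D=\tau^{1/\kappa+\epsilon/2}$. Let $u$ be the concatenation of $L$ translates of this strategy, filling $I$. Its partition is $v_0<\dots<v_{\mathcal N}$, with $\mathcal N\le\tau^{-C}$. Let $G$ be the set of paths on $I$ that are good for all $L$ translates. Then $\Pp(B\notin G)\le L\tau^3\le\tau$. Put
\[
\rho_l(x)=\inf_{x^*\in G}\ \sup_{[v_0,v_l]}|x-x^*|,\qquad m_i(t,x)=\int_{v_0}^tx(v)^iu(v,x)\,dv\quad(0\le i\le n).
\]

\emph{Bounds near $G$.} For complex $x$ with $|x|\le3$ and $\rho_l(x)<D$, we claim that
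\begin{equation}\label{eq:tube}
|u(t,x)|\le Kr^{-1/H},\qquad|m_i(t,x)|\le C\tau^{-\epsilon/2}\qquad(v_0\le t\le v_{l+1}).
\end{equation}
Replace $x$ after $v_l$ by a path $x^*\in G$ that is $D$-close to it up to $v_l$. Lemma \ref{lem:moments} applies to the new path, and $u$ is unchanged up to $v_{l+1}$. For $t\le v_l$, each complete translate contributes $O(\tau^3)$ to $m_i$, since $i\le n$, and the current one contributes $O(\tau^{-\epsilon/2})$. The last cell contributes at most $3^i|u|(v_{l+1}-v_l)$. This is $O(\tau^{-\epsilon/2})$, because $u\,(v_{l+1}-v_l)$ is an increment of $M_0$ for the new path. This proves \eqref{eq:tube}.

Now let $x,x'$ be real paths bounded by $2$, with $\rho_l(x)<D/2$ and $0<\delta=\|x-x'\|_\infty\le D/4$. The polynomial $z\mapsto m_i(t,x+z(x'-x))$ obeys \eqref{eq:tube} on the disc $|z|\le D/(2\delta)$. By Cauchy's estimate,
\begin{equation}\label{eq:cauchy}
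|m_i(t,x)-m_i(t,x')|\le C\tau^{-\epsilon/2}\delta/D\qquad(t\le v_{l+1}).
\end{equation}

\emph{Randomized stopping.} The strategy must stop before the path leaves the neighbourhood of $G$. The exit time is discontinuous in the path, so we randomize it. The device is similar to the sparse vector technique in differential privacy \cite{DR}. Let $D_0=D/(2\log(1+\mathcal N))$ and
\[
p_l(x)=\min\Big\{1,\ \frac{e^{\rho_l(x)/D_0}-1}{\mathcal N}\Big\}.
\]
Thus $p_l=0$ on $G$, and $p_l=1$ when $\rho_l\ge D/2$. Take auxiliary independent uniform variables $U_l$ on $(0,1)$. Let $S(x)$ be the first $v_l$, $l<\mathcal N$, with $U_l<p_l(x)$, and let $S(x)=v_{\mathcal N}$ if there is none.

The function $\log(p_l+1/\mathcal N)$ is $(1/D_0)$-Lipschitz in the path. So, if $\|x-x'\|_\infty=\delta$,
\begin{equation}\label{eq:tv}
\Pp(S(x)\ne S(x'))\le\frac\delta{D_0}\sum_{l<\mathcal N}\Pp\big(S(x)\wedge S(x')\ge v_l\big)\Big(p_l(x)+p_l(x')+\frac1{\mathcal N}\Big)\le\frac{3\delta}{D_0}.
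\end{equation}
The last step uses $\sum_l\Pp(S(x)\ge v_l)p_l(x)\le1$.

Let $\bar u(v,x)=u(v,x)\Pp(S(x)\ge v)$ on $I$, and $\bar u=0$ elsewhere. For $v\in(v_l,v_{l+1}]$ this depends only on $x$ up to $v_l$. For real $x$ bounded by $2$ and $t\ge v_0$, put
\[
\bar m_i(t,x)=\int_0^tx(v)^i\bar u(v,x)\,dv=\E\,m_i(t\wedge S(x),x).
\]
If $S(x)>v_l$, then $\rho_l(x)<D/2$. So \eqref{eq:tube} gives $|\bar u|\le Kr^{-1/H}$ and $|\bar m_i|\le C\tau^{-\epsilon/2}$ for all such $x$. For $\delta\le D/4$, use \eqref{eq:cauchy} on the event $S(x)=S(x')$, and use \eqref{eq:tube} and \eqref{eq:tv} on its complement. For $\delta>D/4$, use boundedness. This shows that $\bar m_i(t,\cdot)$ is Lipschitz with constant $C\tau^{-\epsilon/2}/D_0\le CK/r$.

\emph{The functional.} Define
\[
\Phi(t,x)=g(t,x(t)),\qquad g(t,z)=-(n+1)\int_0^t\big(\psi(x(v))-\psi(z)\big)^n\,\bar u(v,\psi\circ x)\,dv .
\]
The field $g$ is a polynomial in $\psi(z)$ whose coefficients are constant multiples of $\bar m_i(t,\psi\circ x)$. These do not depend on $x(t)$. This gives (b) and the bounds in (a). Moreover, $\partial_tg(t,\cdot)$ vanishes to order $n$ at $x(t)$, so $\nabla^j\Phi$ is horizontally constant for $j<n$.

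Finally, suppose that $B\in G$, that $t\ge\max I$, and that $|B|\le1$ on $[0,t]$. Then $\psi\circ B=B$ on $[0,t]$ and $\bar u=u$. The definition of the integral gives
\[
\int_0^t\Phi\,dB=\int_I(B(v)-B(t))^{n+1}u(v,B)\,dv .
\]
By Lemma \ref{lem:moments}, each of the $L\le1/\tau$ translates contributes $1+O(\tau^3)$. This proves (c).
\end{proof}

\end{document}
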